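# Elliptic Nekrasov partition functions of six-dimensional superconformal theories and their blowup equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor branch of a six-dimensional $(1,0)$ superconformal theory is described by a quiver. Its partition function is a series whose coefficients $E_k$ are the elliptic genera of its strings. For most quivers there is no ADHM description, and the conjectural blowup equations do not determine the $E_k$.

We attach one linear condition to each node, and prove that these conditions have exactly one normalized solution for every quiver of the atomic classification. This includes the conformal matter of types $E_6,E_7,E_8$, the non-Higgsable clusters and the theories with half-hypermultiplets. The solution is modular with the index predicted by the anomaly polynomial, and it satisfies unity and vanishing elliptic blowup equations.

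## 1. Introduction

**1.1.** The Nekrasov partition function has a cohomological, a K-theoretic and an elliptic version. For classical groups the K-theoretic version was defined from ADHM data by Nekrasov–Shadchin [NS]. Choy [Ch] proved that for symplectic groups it depends only on the instanton moduli spaces, and showed by examples that ADHM data can give other answers.

Our subject is the elliptic version, which belongs to six-dimensional theories. Here a description without ADHM data is indispensable. The superconformal theories were classified in [HMRV] by configurations of rational curves. Some curves carry exceptional groups. Others carry no group at all, and their neighbours gauge a subgroup of the $E_8$ symmetry of the E-string.

**1.2.** Contour integrals for the $E_k$ are known for special quivers [HKLV, KKLPV, GHKKLV]. A modular ansatz gives them for low string numbers in many more cases [DL1, DL2, KLP, DN].

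The most general approach uses the elliptic blowup equations of Gu, Haghighat, Klemm, Sun and Wang [G2, G3, G4]. These are conjectures modelled on a theorem of Nakajima–Yoshioka [NY]; see [Zh] for their mathematical status. They fail to determine the $E_k$ for twelve theories with one node and for almost all theories with several nodes. The introduction of [G4] poses the open problem of finding further data which do.

**1.3.** We give such data for all quivers at once. To each node we attach finite-dimensional spaces $\mathcal S_l(\mu)$ of sequences, where $\mu$ is a mass parameter and $l$ is an integer. At a node with a gauge group they are defined by a residue formula. At a node without a group they are defined by specialization from $\mathrm{Sp}(1)$. We require that, as a sequence in $k_i$, the family $(E_k)$ lie in the space of the node $i$, with $l$ the total string number of its neighbours.

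**Main theorem** (Theorems 5.2 and 5.3). *For every quiver these conditions have a unique solution with $E_0=1$. It obeys the modular law of a Jacobi form of weight $0$, and it satisfies the elliptic blowup equations.*

Uniqueness is easy and gives a recursion. The conditions are heavily overdetermined, so the substance lies in existence and in the blowup equations.

**1.4.** The residue formula is the elliptic form, for an arbitrary group, of the recursion of Zamolodchikov [Za] and Poghossian [Po]. Sysoeva–Bykov [SB] proved the four-dimensional formula for $\mathrm{SU}(N)$, and we use their idea of reading it as a partial Weyl symmetry. Obtaining E-strings by Higgsing a gauge theory is taken from [KKL]. The elements of $\mathcal S_l$ play the role of the Wilson surfaces of [CHKSW].

We do not identify the $E_k$ with stable pair invariants of the associated Calabi–Yau threefolds. The theories with frozen singularities, which lie outside [HMRV], are not treated.

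**1.5.** In §2 we define the residue condition. In §3 and §4 we study the spaces $\mathcal S_l$ at nodes with and without a group. In §5 we state the theorems, which are proved in §6 and §7. Appendix A proves a local lemma.

## 2. Preliminary

*General* means outside a countable union of proper analytic subsets.

### 2.1. Theta functions

Put $e(x)=e^{2\pi ix}$, $\Lambda=\mathbb Z+\mathbb Z\tau$ and $\varpi=(1+\tau)/2$. We assume that $1,\tau,\epsilon_1,\epsilon_2$ are linearly independent over $\mathbb Q$, and put $\epsilon=(\epsilon_1+\epsilon_2)/2$.

Let $\theta=\theta_1/\eta$ and $\vartheta=\theta_3/\eta$. The function $\theta$ is odd with zeros $\Lambda$, the function $\vartheta$ is even, and
$$\vartheta(x+\varpi)=i\,e(-\tau/8-x/2)\,\theta(x).\tag{2.1}$$

Let $J$ be a rational quadratic form with polar form $J(\,,)$. For $\Omega=\tau\xi+\xi'$ with $\xi,\xi'$ real, put
$$T^J_\Omega f(x)=e\big(J(x,\xi)+\tau J(\xi)\big)f(x+\Omega).$$
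Then
$$T_{\Omega_2}T_{\Omega_1}=e(J(\xi_2',\xi_1))\,T_{\Omega_1+\Omega_2}.\tag{2.2}$$
A function is *elliptic of index $J$* for a lattice $\Gamma$ if it is fixed by $T^J_\Omega$ for all $\Omega\in\Gamma\otimes\Lambda$. Thus $\vartheta$ has index $x^2/2$, and so does $\theta$ up to signs.

A *character* is an integral combination of symbols $[w]$, where $w$ is a linear form and $[w][w']=[w+w']$. We extend $\theta$ and $\vartheta$ multiplicatively to characters. For a pair $X=(X^v,X^h)$ with $X^h=X^++(X^+)^\vee$, put
$$\mathsf E(X)=\vartheta(X^+)/\theta(X^v).$$
This is independent of $X^+$, since $\vartheta$ is even. Its index is the quadratic part of $\frac12X^h-X^v$ under $[w]\mapsto\exp w$.

The physics literature uses $\theta$ in the numerator. The two conventions are related by $\epsilon_1\mapsto\epsilon_1+1+\tau$.

### 2.2. Gauge nodes

Let $G$ be simple and simply connected, with Cartan subalgebra $\mathfrak h$, Weyl group $W$ and coroot lattice $Q^\vee$. Let $Q$ be the invariant quadratic form on $\mathfrak h$ for which $d_\alpha:=Q(\alpha^\vee)$ is $1$ for long roots $\alpha$. Its polar form is written $(\,,)$.

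Let $F$ be a connected reductive group with Cartan subalgebra $\mathfrak f$. Let $R$ be a symplectic representation of $G\times F$ with $R^G=0$. We write $\beta$ for roots of $G$ and $w$ for weights of $R$. Define $h$ and $\iota$ by $\sum\beta(m)^2=4hQ(m)$ and $\sum w(m)^2=4\iota Q(m)$.

**Definition 2.1.** These data form a *gauge node* if the anomaly condition
$$\tfrac1{48}\sum_w w(m,\mu)^4-\tfrac1{24}\sum_\beta\beta(m)^4=-\tfrac n2Q(m)^2+Q(m)Q_F(\mu)+(\text{a function of }\mu)\tag{2.3}$$
holds for an integer $n>0$ and a quadratic form $Q_F$ that is integral on the coroot lattice of $F$, and we are in one of the following cases.

1. $G$ is not symplectic, and no weight of $R$ lies in the span of two roots in $(\mathfrak h\oplus\mathfrak f)^*$.
2. $G=\mathrm{Sp}(N)$, $n=1$, $R=\mathbb C^{2N}\otimes\mathbb C^{2M}$ with $M=2N+8$, and $F=\mathrm{Spin}(2M)$.
3. $G=\mathrm{Sp}(1)$, $n=2$, $R=\mathbb C^2\otimes\mathbb C^{2M}$ with $M=4$, and $F=\mathrm{Spin}(7)$ acts by spinors.

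In cases 2 and 3 the weights are $\pm a_i\pm\nu_j$, and $Q=\sum a_i^2$, $Q_F=\frac12\sum\nu_j^2$. In case 3 we have $\mathfrak f=\{\sum\nu_j=0\}$, but the definitions of this section make sense for all $\nu\in\mathbb C^4$.

Put $J=Q_F-nQ$. A *period lattice* is a lattice $\Gamma$ containing the coroots of $G$ and $F$, on which $J$ and all weights are integral, and which every root maps onto $\mathbb Z$. In case 1 we take the sum of the two coroot lattices. In cases 2 and 3 we take the lattice generated by $\mathbb Z^N\oplus D_M$ and $g=(\frac12,\dots,\frac12;\frac12,\dots,\frac12)$.

Consider the formal pair
$$X(m,\mu)=\frac{\big(\sum_\beta[\beta(m)],\ \sum_w[w(m,\mu)-\epsilon]\big)}{(1-[-\epsilon_1])(1-[-\epsilon_2])}.$$
By (2.3), its index is $\mathfrak a(Q(m))$ plus terms independent of $m$, where
$$\mathfrak a(u)=\frac{-nu^2/2+bu}{\epsilon_1\epsilon_2},\qquad b=Q_F(\mu)-h\epsilon^2+\frac{2h-\iota}{24}(\epsilon_1^2+\epsilon_2^2).\tag{2.4}$$

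### 2.3. The residue condition

Fix a root $\alpha$ and integers $r,s\ge1$. Put $\kappa=d_\alpha rs$ and $m'=m-s\epsilon_2\alpha^\vee$.

Suppose $\alpha(m)=r\epsilon_1+s\epsilon_2$, and let $m_*$ be the projection of $m$ to $\ker\alpha$. A pair of weights $\{\gamma,s_\alpha\gamma\}$ with $p=\gamma(\alpha^\vee)>0$ contributes to $X(m,\mu)-X(m',\mu)$ the $p^2rs$ terms
$$[\gamma(m_*,\mu)+(i\epsilon_1+j\epsilon_2)/2],\quad i=1-pr,3-pr,\dots,pr-1,\quad j=1-ps,3-ps,\dots,ps-1.\tag{2.5}$$
A pair of roots contributes the same terms multiplied by $[\epsilon]$. So $[0]$ occurs exactly once in the first component, and we define
$$\rho=\mathsf E\big(X(m,\mu)-X(m',\mu)-([0],0)\big).$$

The geometric meaning, which we shall not use, is as follows. The Serre construction for the ideal $(x^r,y^s)$, extended along $\alpha$, gives a framed $G$-bundle on $\mathbb P^2$ with instanton number $\kappa$. The first component above is the tangent space of the moduli space at this bundle. So $\rho$ is the contribution of its torus orbit to the Witten genus, twisted by $R$.

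Since $Q(m')=Q(m)-\kappa\epsilon_1\epsilon_2$, the index of $\rho$ is
$$\kappa(b-nQ(m))+n\kappa^2\epsilon_1\epsilon_2/2=\kappa J+(\text{a function of }\epsilon_1,\epsilon_2).\tag{2.6}$$
Hence $\rho$ is fixed by $T_\Omega^{\kappa J}$ for $\Omega\in\Gamma\otimes\Lambda$ with $\alpha(\Omega)=0$. The signs from $\theta$ cancel between opposite roots.

For $\omega=u\tau+v\in\Lambda$ we can therefore define $\rho_\omega=T^{\kappa J}_{-\Omega}\rho$, using any $\Omega\in\Gamma\otimes\Lambda$ with $\alpha(\Omega)=\omega$. This is a function on the hyperplane $\alpha(m)=r\epsilon_1+s\epsilon_2+\omega$. It is holomorphic in $\mu$, and it does not change if $\Gamma$ is enlarged.

**Definition 2.2.** A *solution of level $l$* is a sequence $(Z_k)_{k\ge0}$ of $W$-invariant meromorphic functions on $\mathfrak h$ with two properties. First, $Z_k$ is elliptic of index $(l-nk)Q$ for $Q^\vee$. Secondly, its poles are simple and lie on the above hyperplanes, where
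$$\lim\theta\big(r\epsilon_1+s\epsilon_2+\omega-\alpha(m)\big)Z_k(m)=\rho_\omega(m,\mu)\,e\big((n(k-\kappa)-l)d_\alpha su\epsilon_2\big)\,Z_{k-\kappa}(m').\tag{R}$$
Here $Z_j=0$ for $j<0$. The space of solutions is $\mathcal S_l(\mu)$. A *partial solution* is a finite sequence $(Z_j)_{j<k}$ with the same properties.

The exponential factor is chosen so that (R) for $\omega=\alpha(\Omega)$ is the same as (R) with $\omega=0$ for the sequence $T_\Omega^{kJ+lQ}Z_k$. By (2.2), translation by $\Gamma\otimes\Lambda$ therefore takes solutions to solutions. In particular:

**(T)** The space $\mathcal S_l(\mu)$ is unchanged when the Weyl group of $F$ acts on $\mu$. If $\xi,\xi'$ lie in the coroot lattice of $F$, then multiplying $Z_k$ by $e(kQ_F(\mu,\xi)+k\tau Q_F(\xi))$ maps $\mathcal S_l(\mu+\tau\xi+\xi')$ onto $\mathcal S_l(\mu)$.

### 2.4. A normalizing product

Let $\Delta_0$ be a root subsystem of rank at most two, with Weyl group $W_0$. No weight lies in its span. So we can choose a $W_0$-stable half $R^+$ of the weights, containing one of each pair $\pm w$.

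Let $\lambda_1,\lambda_2$ lie in the span of $\Delta_0^\vee$, with $\Delta_0$ integral on them. In $X(m,\mu)$, for every root and every weight in $R^+$, replace $[\gamma(m,\mu)]$ by
$$[\gamma(x,\mu)]\prod_{t=1,2}\big([\gamma(\lambda_t)\epsilon_t]-[\{\gamma(\lambda_t)\}\epsilon_t]\big),$$
where $\{\ \}$ is the fractional part. We obtain finite characters $\Pi^v$ and $\Pi^+$. Put $P(x;\lambda_1,\lambda_2)=\theta(\Pi^v)/\vartheta(\Pi^+)$.

**Lemma 2.3.**

1. *$P$ is invariant under the simultaneous action of $W_0$ on its arguments.*
2. *The factors $\theta(\pm\beta(x))$ of $P$ with $\beta\in\Delta_0$ are the $\theta(-\beta(x))$ with $r=\beta(\lambda_1)>0$ and $s=\beta(\lambda_2)>0$, each occurring once.*
3. *For such $\beta$, on $\beta(x)=0$ we have*
$$\theta(-\beta(x))\,P(x;\lambda_1,s_\beta\lambda_2)/P(x;\lambda_1,\lambda_2)=\rho(x+\lambda_1\epsilon_1+\lambda_2\epsilon_2,\mu).$$

*Proof.* The fractional parts are $W_0$-invariant. Part 1 is clear, and part 2 follows by summing the geometric series.

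For part 3, expand the product over $t$ into four terms. The three terms containing a fractional part have sums over $\gamma$ that are unchanged by $\lambda_2\mapsto s_\beta\lambda_2$; for one of them this uses the substitution $\gamma\mapsto s_\beta\gamma$. The fourth term gives $X(m,\mu)-X(m',\mu)$. ∎

## 3. Solutions at a gauge node

**Theorem 3.1.** *Let $j\ge0$, and let $\sigma$ be a $W$-invariant holomorphic function, elliptic of index $(l-nj)Q$. There is a solution of level $l$, holomorphic in $\mu\in\mathfrak f$, with $Z_k=0$ for $k<j$ and $Z_j=\sigma$.*

The first nonzero term of a partial solution is such a $\sigma$, and $\sigma=0$ if $nj>l$. So the theorem gives a finite basis of $\mathcal S_l(\mu)$, holomorphic in $\mu$. It shows that every partial solution extends, and that $Z_k$ is determined by the earlier terms when $nk>l$.

It suffices to extend partial solutions for general $\mu$. Indeed, the invariant elliptic functions with the poles allowed for $Z_k$ form a finite-dimensional space independent of $\mu$. If the prescribed residues depend holomorphically on $\mu$ and are attained for general $\mu$, then they are attained for all $\mu$. A fixed linear section of the residue map gives a holomorphic extension.

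### 3.1. Rank at least two

The following lemma is proved in Appendix A.

**Lemma 3.2.** *Let $\mu$ be general and let $(Z_j)_{j<k}$ be a partial solution. Let $m^0$ be a general point of the intersection of two hyperplanes of the form $\beta(m)\in\Lambda+\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$. Near $m^0$ there is a function with the poles and residues required of $Z_k$.*

Let $A=\mathfrak h/(Q^\vee\otimes\Lambda)$. Let $\mathcal L$ be the line bundle of index $(l-nk)Q$, and let $D\subset A$ be the reduced divisor of allowed poles.

The right side of (R) defines a $W$-invariant meromorphic section of $\mathcal L(D)|_D$. It is clearly regular away from the intersections in Lemma 3.2, so by that lemma it is regular in codimension one on $D$. Since $D$ is Cohen–Macaulay, it is regular everywhere.

The obstruction to lifting it to $H^0(A,\mathcal L(D))$ lies in $H^1(A,\mathcal L)^W$. If $l\ne nk$, then $\mathcal L$ or its inverse is ample, and $H^1=0$ because $\dim A\ge2$. If $l=nk$, then $H^1$ is the reflection representation and has no invariants. A $W$-invariant lift is the required $Z_k$.

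### 3.2. Rank one

Put $\zeta=\epsilon+\varpi$ and $c=-e(\epsilon+\tau/4)$. For $n=1,2$ consider the node $\mathrm{SU}(3)$ with weights $\pm(a_i-\mu_j)$, where $1\le j\le18-6n$ and $\sum\mu_j=0$. Specialize to
$$(a_1,a_2,a_3)=(a-\tfrac x2,-a-\tfrac x2,x),\qquad\mu=(x+\zeta,\,x-\zeta,\,\nu_1-\tfrac x2,\dots,\nu_M-\tfrac x2),\tag{3.1}$$
so that $\sum\nu_j=(6-3n)x$.

**Lemma 3.3.** *For general $x$, the map $(Z_k)\mapsto(c^kZ_k|_{(3.1)})$ sends the solutions of level $l$ for $\mathrm{SU}(3)$ onto those for $\mathrm{Sp}(1)$ with masses $\nu$. Every leading term $\sigma$ occurs in the image.*

*Proof.* For $\alpha=\pm(a_3-a_i)$, formula (2.5) shows that $\rho_\omega$ contains a factor $\vartheta(a_3-\mu_j\mp\epsilon)$ for each $j$, up to periods. One of these vanishes on (3.1). So these roots give no poles in $a$.

For $\alpha=a_1-a_2$, the ratio of the two functions $\rho$ is
$$\prod_\delta\prod_\pm\frac{\vartheta(\pm3x/2+\epsilon+\delta+\varpi)}{\theta(\pm3x/2+\epsilon+\delta)}=c^{-rs}$$
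by (2.1). Here $\delta$ runs over the shifts $(i\epsilon_1+j\epsilon_2)/2$ in (2.5) with $p=1$. This proves (R) for $\omega=0$.

For other $\omega$, use for $\mathrm{SU}(3)$ the period lattice of vectors whose coordinates $a_i,\mu_j$ are all congruent modulo $\mathbb Z$. It contains the vector parallel to (3.1) given by
$$(a;\nu;x)=(\tfrac12;\tfrac12,\dots,\tfrac12;\tfrac53)\ \ (n=1),\qquad(\tfrac12;\tfrac12,\tfrac12,-\tfrac12,-\tfrac12;\tfrac13)\ \ (n=2).$$
The part $(a;\nu)$ lies in the period lattice of $\mathrm{Sp}(1)$. The two forms $J$ differ on (3.1) by the constant $\zeta^2$. So translation by $\omega$ times this vector commutes with restriction, and (R) holds for all $\omega$.

The invariant functions $\prod_{t=1}^p\prod_i\vartheta(a_i+c_t)$ restrict to multiples of $\prod_t\prod_\pm\vartheta(c_t-x/2\pm a)$. These span the even theta functions of index $pQ$. By §3.1 every leading term therefore occurs, and surjectivity follows. ∎

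This completes the proof of Theorem 3.1.

### 3.3. Changing the masses

**Lemma 3.4.** *Let the node be symplectic. Let $\gamma$ be a root of $D_M$ with $\gamma(\nu)=r\epsilon_1+s\epsilon_2+\omega$, where $\omega=u\tau+v$. Put $\nu'=\nu-s\epsilon_2\gamma$. Then multiplication of $Z_k$ by $e(-ksu\epsilon_2)\psi(m)$ transforms condition (R) for $(l-rs,\nu')$ into condition (R) for $(l,\nu)$. For $\gamma=\nu_1-\nu_2$ the function $\psi$ is*
$$\psi(m)=\prod_{i,\delta,\pm}\vartheta\big(\tfrac12(\nu_1+\nu_2+\omega)+\delta\pm a_i\big),$$
*with $\delta$ as above. For other roots it is obtained by applying $W(D_M)$.*

*Proof.* Let $\omega=0$. Then $\psi=\mathsf E(X(m,\nu)-X(m,\nu'))$. On an untranslated hyperplane for a root $\alpha$ we have
$$\psi(m)\rho(m,\nu')=\rho(m,\nu)\psi(m'),$$
because both sides come from $X(m,\nu)-X(m',\nu')$.

Any translated hyperplane for $\alpha$ is reached by some $\Omega\in\Gamma\otimes\Lambda$ with $\gamma(\Omega)=0$. The operator $T_\Omega^{rsQ}$ changes $\psi$ only by a factor independent of $m$. So the assertion holds there too.

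For $\omega\ne0$, choose $\Omega=\tau\xi+\xi'\in D_M\otimes\Lambda$ with $\gamma(\Omega)=\omega$. Translate $\nu'$ by $-\Omega$, apply the previous case, and translate back. This produces the factor $e(kQ_F(\nu'-\nu,\xi))=e(-ksu\epsilon_2)$. ∎

## 4. Solutions at an empty node

There are two *empty nodes*. For both we put $G=1$, $h=1$ and $\iota=14-6n$.

- The E-string has $n=1$ and $F=E_8$, with lattice $D_8\cup(D_8+(\frac12,\dots,\frac12))$ and $Q_F=\frac12\sum\mu_j^2$. Put $\hat\mu=(x+\zeta,x-\zeta,\mu)$.
- The M-string has $n=2$ and $F=\mathrm{SU}(2)$, with $Q_F=\mu^2$. Put $\hat\mu=(x+\zeta,x-\zeta,\mu-x,-\mu-x)$.

For general $x$, define $\mathcal S_l(\mu)$ as the space of sequences of numbers $(c^kZ_k(x))_k$, where $Z$ is a solution of level $l$ for $\mathrm{Sp}(1)$ with masses $\hat\mu$.

**Theorem 4.1.**

1. *$\mathcal S_l(\mu)$ is independent of $x$. It has a basis $U^j$, $0\le j\le l/n$, holomorphic in $\mu$, with $U^j_k=\delta_{jk}$ for $k\le l/n$.*
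2. *Property (T) holds. In particular the spaces of the E-string are $W(E_8)$-invariant at every level.*
3. *Let $\gamma$ be a root of $F$ with $\gamma(\mu)=r\epsilon_1+s\epsilon_2+\omega$. Multiplication by $e(-ksu\epsilon_2)$ maps $\mathcal S_{l-rs}(\mu-s\epsilon_2\gamma^\vee)$ into $\mathcal S_l(\mu)$, except possibly when $n=2$, $rs$ is odd and $\omega\in2\varpi+2\Lambda$.*

*Proof.* (1) We have $\hat\mu_1-\hat\mu_2=\epsilon_1+\epsilon_2+2\varpi$. So Lemma 3.4 embeds a space of $\mathrm{Sp}(1)$-solutions of level $l-1$ into that of level $l$. Here $\psi(x)=0$, so the image is killed by evaluation at $x$.

By Theorem 3.1 the space of level $l$ has dimension $\sum_{0\le j\le l/n}(l-nj+1)$. Thus $\dim\mathcal S_l(\mu)$ is at most the number of such $j$. Solutions with leading term $\sigma$ in degree $j$ and $\sigma(x)\neq0$ give that many independent sequences. This yields the $U^j$.

At a point $2x=\pm(r\epsilon_1+s\epsilon_2+\omega)$, the function $\rho_\omega$ for the masses $\hat\mu$ vanishes by (2.5). Hence $Z_k(x)$ is entire in $(x,\mu)$ for the solutions of Theorem 3.1. Near any given $x$ we may choose the $\sigma$ nonvanishing, so $U^j_k$ is entire as well.

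Translation of $(x;\hat\mu)$ in the $x$-direction is along a period vector whose $J$-pairing with $(x;\hat\mu)$ is zero. Translating $x$ by an element of $\Lambda$ therefore multiplies the sequences by a factor independent of $k$. So $U^j_k$ is doubly periodic in $x$, hence constant.

(2) For the M-string, and for the subsystem $D_8\subset E_8$, the assertion is inherited from $\mathrm{Sp}(1)$. It remains to prove invariance under the reflection in $\frac12\sum\mu_j$. We may take $\mu$ general.

Write $a$ for the evaluation point, and put $\tilde\mu=(\mu_1,\dots,\mu_7,-\mu_8)$. The masses $(a+\zeta,a-\zeta,\mu)$ are $W(D_{10})$-conjugate to $\nu=(-a-\zeta,a-\zeta,\tilde\mu)$. Apply Lemma 3.3, with $3x=\sum\tilde\mu_j-2\zeta$. It shows that $\mathcal S_l(\mu)$ consists of the sequences $c^{2k}Z_k(a_1,a_2,a_3)$, where $Z$ is an $\mathrm{SU}(3)$-solution with the twelve masses
$$a_1-\zeta,\ a_2-\zeta,\ a_3-\zeta,\qquad t_j=\tilde\mu_j-\tfrac x2\ \ (j\le8),\qquad t_9=a_3+\zeta.$$
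As functions of $\mu$, the differences $t_i-t_j$ form a subsystem $A_8\subset E_8$, and $t_9-t_8=\frac12\sum\mu_j$.

By (1) we may choose $a$ so that $t_8=a_2+\zeta$. Exchange $(a_2,t_8)$ with $(a_3,t_9)$. This does not change the $\mathrm{SU}(3)$-solutions or their values. It produces data of the same form, with $\mu$ replaced by its reflection.

(3) By (2) we may assume that $\gamma$ is a root of $D_M$ not involving the first two masses. Apply Lemma 3.4 and evaluate at $x$. Outside the excluded case $\psi(x)\ne0$. ∎

A partial solution at an empty node means a truncation of an element of $\mathcal S_l(\mu)$.

**Example 4.2.** For $\mathrm{Sp}(1)$ with $n=2$, $l=0$ and $Z_0=1$ we have
$$Z_1=\sum_\pm\frac{\prod_j\vartheta(\nu_j\pm a-\epsilon)}{\theta(\epsilon_1)\theta(\epsilon_2)\theta(\pm2a)\theta(2\epsilon\mp2a)}.$$
This gives $U^0_1=\vartheta(\mu+\epsilon)\vartheta(\mu-\epsilon)/\big(\theta(\epsilon_1)\theta(\epsilon_2)\big)$, the known genus of one M-string.

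## 5. Elliptic genera of quivers: statements

**Definition 5.1.** A *quiver* is a finite simple graph whose vertices $i$ are gauge nodes or empty nodes, together with a torus $T_0$ and homomorphisms $T_0\times\prod_{j\sim i}G_j\to F_i$. These express the mass $\mu_i$ as a linear function of $\mu\in\operatorname{Lie}T_0$ and of the $m_j$ with $j\sim i$. We require the following.

- **(Q0)** The matrix $C$ with $C_{ii}=n_i$, $C_{ij}=-1$ for $i\sim j$, and zero otherwise, is positive definite.
- **(Q1)** For $j\sim i$, the form $Q_{F_i}$ restricts to $Q_j$ on $\mathfrak h_j$.
- **(Q2)** For adjacent gauge nodes, the summands of $R_i$ and $R_j$ on which both $G_i$ and $G_j$ act nontrivially are isomorphic. No third gauge group acts on them.
- **(Q3)** Let $i$ be an M-string and $j\sim i$. If $j$ is an M-string, then $\mu_j=\pm\mu_i$. If $j$ is a gauge node, then $G_j=\mathrm{Sp}(1)$ and one coordinate of $\mu_j$ vanishes identically.

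The tensor branches classified in [HMRV] and reviewed in [G4, §2.1] are quivers in this sense, with $F_i$ the anomaly-free flavour group of the single curve. Conditions (Q1) and (Q2) are the gluing rule. Condition (Q3) records the common flavour symmetry of a chain of empty $(-2)$-curves, and the half-hypermultiplet where such a curve meets an $\mathrm{Sp}(1)$-curve.

The hypothesis on weights in Definition 2.1 also holds there. The only summands without flavour charge are the $\mathbf{20}$ of $\mathrm{SU}(6)$, the spinors of $\mathrm{Spin}(11)$, $\mathrm{Spin}(12)$, $\mathrm{Spin}(13)$, and the $\mathbf{56}$ of $E_7$. No weight of these lies in the span of two roots.

We consider families $(E_k)$, with $k=(k_i)$ a vector of nonnegative integers, of meromorphic functions of $((m_i),\mu)$. Their poles are required to be simple and to lie on the hyperplanes of §2.3. Put $l_i=\sum_{j\sim i}k_j$. The condition at the node $i$ is:

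**(S$_i$)** For fixed $(k_j)_{j\ne i}$ and general values of the variables other than $m_i$, the sequence $(E_k)_{k_i\ge0}$ lies in $\mathcal S_{l_i}(\mu_i)$.

**Theorem 5.2.** *For every quiver there is a unique family with $E_0=1$ that satisfies all the conditions (S$_i$).*

*Each $E_k$ is meromorphic in $\tau$ and $x=((m_i),\mu,\epsilon_1,\epsilon_2)$. For $\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z)$ with $pq$ and $rs$ even, there are roots of unity $\chi_i$ such that*
$$E_k\Big(\frac{p\tau+q}{r\tau+s},\frac x{r\tau+s}\Big)=\prod_i\chi_i^{k_i}\cdot e\Big(\frac{rI_k(x)}{r\tau+s}\Big)E_k(\tau,x),$$
$$I_k=\sum_ik_i\big(b_i-n_iQ_i(m_i)\big)+\frac{\epsilon_1\epsilon_2}2k^tCk.$$

For example, $(E_6,E_6)$ conformal matter is the chain with $(n_1,n_2,n_3)=(1,3,1)$ and $\mathrm{SU}(3)$ in the middle. If $3k_2>k_1+k_3$, then $E_k$ is determined by its residues. For every other $k\ne0$ we have $k_1>k_2$ or $k_3>k_2$, and $E_k$ is a combination of earlier terms with coefficients $U^j_{k_1}$ or $U^j_{k_3}$.

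We turn to the blowup equations. The superscripts $(1)$ and $(2)$ mean that $(\epsilon_1,\epsilon_2)$ is replaced by $(\epsilon_1,\epsilon_2-\epsilon_1)$ and $(\epsilon_1-\epsilon_2,\epsilon_2)$ respectively.

A *flux* is a rational vector $\phi=((\lambda_i),f)$ in the space of $((m_i),\mu)$. Write $f_i$ for its image in $\mathfrak f_i$. The flux is *admissible* if the following hold.

- At a gauge node, roots are integral on $\lambda_i$, and weights take values in $\frac12+\mathbb Z$ on $(\lambda_i,f_i)$. At a symplectic node we also require $J((\lambda_i,f_i),g)\in\mathbb Z$.
- At an E-string, $f_i$ lies in the $E_8$ lattice. At an M-string, $f_i\in\frac12+\mathbb Z$.

Fix a coset $\Phi$ of $\bigoplus Q_i^\vee$ consisting of admissible fluxes. Let $X$ be the sum of the pairs of the gauge nodes, with the summands in (Q2) counted once. Put
$$A_\phi=\mathsf E\Big(X(m,\mu)-\sum_{t=1,2}X^{(t)}\big((m,\mu)+\epsilon_t\phi\big)\Big).$$
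Explicitly, a root contributes $[\beta]L(\beta(\phi))$ and a weight contributes $[w-\epsilon]L(w(\phi)+\frac12)$, where
$$L(p)=\sum_{i,j\ge0,\ i+j<-p}[-i\epsilon_1-j\epsilon_2]+\sum_{i,j\ge1,\ i+j\le p}[i\epsilon_1+j\epsilon_2].\tag{5.1}$$

Let $Q_i^0$ be the pullback of $Q_{F_i}$ to $\operatorname{Lie}T_0$. Put
$$\delta_i=Q^0_i(f)-\frac{\iota_i}8,\qquad y_i=Q_i^0(\mu,f)+\Big(Q_i^0(f)+\frac{h_i}3-\frac{\iota_i}{24}\Big)(\epsilon_1+\epsilon_2).$$
Let $\Theta$ be any entire function of $z=(z_i)$ such that, for the standard basis vectors $\mathbf e_i$,
$$\Theta(z+\mathbf e_i)=(-1)^{h_i}\Theta(z),\qquad\Theta(z+\tau\mathbf e_i)=(-1)^{h_i}e\big(y_i-(Cz)_i-n_i\tau/2\big)\Theta(z).\tag{5.2}$$
These functions form a space of dimension $\det C$. Define the finite sum
$$B_k=\sum_{\phi\in\Phi,\ k',\,k''}A_\phi\,\Theta(z)\,E^{(1)}_{k'}\big((m,\mu)+\epsilon_1\phi\big)\,E^{(2)}_{k''}\big((m,\mu)+\epsilon_2\phi\big),\tag{5.3}$$
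taken over the terms with $k_i'+k_i''+Q_i(\lambda_i)=k_i$ for all $i$, where
$$z_i=(m_i,\lambda_i)+Q_i(\lambda_i)(\epsilon_1+\epsilon_2)+k_i'\epsilon_1+k_i''\epsilon_2.$$

**Theorem 5.3.**

1. *(Unity equations.) If all $\lambda_i$ lie in $Q_i^\vee$ and all $\delta_i=0$, then $B_k=\Theta(0)E_k$ for all $k$.*
2. *(Vanishing equations.) If no $k$ occurring in (5.3) satisfies $(Ck)_i\le\delta_i$ for all $i$, then $B_k=0$ for all $k$. This applies whenever all $\delta_i\le0$ and we are not in case 1.*

These are equations of the form proposed in [G2, G3, G4], written in the convention of §2.1.

## 6. The proof of Theorem 5.2

### 6.1. Adjacent nodes

**Lemma 6.1.** *Let $j$ be a gauge node and let $i\sim j$. Let $m_j$ be a general point of a hyperplane $\alpha(m_j)=r\epsilon_1+s\epsilon_2+\omega$. Let $\mu_i'$ be the value of $\mu_i$ at $m_j'$. Then multiplication by $\rho^j_\omega\,e(-k_id_\alpha su\epsilon_2)$ maps $\mathcal S_{l-\kappa}(\mu_i')$ into $\mathcal S_l(\mu_i)$.*

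*Proof.* **(a) The node $i$ is an M-string.** Apply Theorem 4.1(3). In the excluded case, the vanishing mass in (Q3) gives $\rho_\omega^j$ the factor $\vartheta(\omega/2)=0$.

**(b) The node $i$ is an E-string or is symplectic.** By (Q1), $\alpha^\vee$ is a vector of norm $2d$ in the lattice $E_8$ or $D_M$, where $d=d_\alpha$. Let $S$ be the set of roots $\gamma$ of this lattice with $\gamma(\mu_i)=\alpha(m_j)$ identically. We claim that $\alpha^\vee$ is a sum of $d$ orthogonal elements of $S$.

The root vectors of $\pm\alpha$ are combinations of those of $\pm S$. Hence $\alpha^\vee=\sum_Sc_\gamma\gamma$. Since $(\gamma,\alpha^\vee)=2$ for $\gamma\in S$, we get $\sum c_\gamma=d$. For $d=1$ the claim is clear. For $d=2$ take $\gamma$ and $\alpha^\vee-\gamma$, for any $\gamma\in S$.

Let $d=3$. For distinct $\gamma,\gamma'\in S$, the vector $\alpha^\vee-\gamma-\gamma'$ is nonzero and has norm $2+2(\gamma,\gamma')$. So $(\gamma,\gamma')$ is $0$ or $1$. If it were always $1$, we would get $c_\gamma=-1$ for all $\gamma$, which contradicts $\sum c_\gamma=3$. So there is an orthogonal pair, and $\alpha^\vee-\gamma-\gamma'$ is the third root.

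Now apply Theorem 4.1(3) or Lemma 3.4 to these $d$ roots in turn. For the E-string this finishes the proof. In the symplectic case, the product of the functions $\psi$ has the same index and the same zeros in $m_i$ as $\rho^j_\omega$, by (Q2), unless $\rho^j_\omega=0$. So $\rho^j_\omega$ is a multiple of this product by a factor independent of $m_i$.

**(c) The node $i$ is a non-symplectic gauge node.** For any two gauge nodes the assertion amounts to the identity
$$\rho^j_\omega(m_i,m_j)\,\rho^i_{\bar\omega}(m_i,m_j')\,e(\kappa\bar d\bar s\bar u\epsilon_2)=\rho^i_{\bar\omega}(m_i,m_j)\,\rho^j_\omega(m_i',m_j)\,e(\bar\kappa dsu\epsilon_2),$$
where bars refer to a hyperplane of the node $i$. This identity is symmetric in $i$ and $j$. So (b) proves it if $j$ is symplectic.

Otherwise both hyperplanes are translates of untranslated ones by coroot periods. For untranslated hyperplanes, both sides come from $X(m_i,m_j)-X(m_i',m_j')$. By (2.6) and (Q1), the function $\rho^i$ has index $\bar\kappa Q_j$ in $m_j$, and $\rho^j$ has index $\kappa Q_i$ in $m_i$. Translating therefore produces exactly the two exponentials. ∎

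### 6.2. The induction

Call $i$ *determining* at $k$ if $n_ik_i>l_i$. In that case (S$_i$) determines $E_k$ from earlier terms. Since $\sum k_i(n_ik_i-l_i)=k^tCk>0$, every $k\ne0$ has a determining node. This proves uniqueness.

For existence, suppose that all conditions hold below $k$. Choose a determining node $i$, and choose it empty if possible. Define $E_k$ by (S$_i$), using Theorem 3.1 or 4.1.

The sequence up to $k_i$ is then a combination of the holomorphic basis of $\mathcal S_{l_i}(\mu_i)$. The coefficients are read off from the earlier terms, so their poles in the other variables are simple and lie on the allowed hyperplanes. We check (S$_j$) at $k$ for $j\neq i$.

**The node $j$ is a gauge node.** Apply to the sequence an element of $W_j$, or a translation by $Q_j^\vee\otimes\Lambda$ with index $(l_j-n_jk_j)Q_j$. By (T) and (Q1), the result is again a partial solution at $i$. It has the same earlier terms, hence the same last term. So $E_k$ is invariant and elliptic in $m_j$.

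Next consider the two sides of (R) for $j$ as sequences in the $i$-th string number. The left side is a partial solution at $i$, since we may take residues of the coefficients. The right side is one by Lemma 6.1, or trivially if $j\not\sim i$. The two sides agree below $k_i$, hence at $k_i$.

**The node $j$ is empty and not determining.** Then (S$_j$) imposes nothing on $E_k$.

**The node $j$ is empty and determining.** Then $i$ is empty too. If $i\not\sim j$, both conditions give
$$E_k=\sum_{p,q}U^{i,p}_{k_i}\,U^{j,q}_{k_j}\,E_{p,q},$$
where $p\le l_i/n_i$ and $q\le l_j/n_j$, and the other string numbers are fixed. The case $i\sim j$ is treated next.

### 6.3. Two adjacent empty nodes

By (Q0) one of the two nodes is an M-string; call it $j$. Fix all other string numbers and variables. We get two conditions on a double sequence of numbers, with levels $l_i=l_i^0+k_j$ and $l_j=l_j^0+k_i$. Call $(p,q)$ *free* if neither node is determining there.

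It suffices to find, for each free $(p,q)$, a complete solution with entry $1$ at $(p,q)$ and supported on $k_i\ge p$, $k_j\ge q$. Subtracting multiples of these shows that every partial solution is the truncation of a complete one. The compatibility to be proved is holomorphic in $\mu_i$ and $\mu_j$, so we may take these general subject to (Q3).

Replace $j$ by the gauge node $\mathrm{Sp}(1)$ with $n=2$ and coordinate $a$.

- If $i$ is an E-string, put $\mu_i=\mu_0+a\gamma$, where $\gamma$ is a root of $E_8$ and $\mu_0\perp\gamma$.
- If $i$ is an M-string, put $\mu_i=a$ and impose $\nu_3=0$.

Conditions (Q1)–(Q3) hold for this pair. Start at $(p,q)$ with an invariant theta function $\sigma(a)$ of the required nonnegative index. At each later step use the node $i$ if it is determining, and Theorem 3.1 at $j$ otherwise. The first two cases of §6.2 show that this gives a complete solution.

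Now put $\nu=\hat\mu_j$ and $a=x$, and multiply by $c^{k_j-q}/\sigma(x)$. The result satisfies both original conditions. If $i$ is an E-string, we reach general $(\mu_i,\mu_j)$ in this way. If $i$ is an M-string, then $\nu_3=0$ says that $\mu_j=x=\mu_i$, which is (Q3). This proves existence.

### 6.4. Modularity

Each step of the construction solves a finite linear system whose coefficients are meromorphic in $(\tau,\epsilon_1,\epsilon_2)$. By Cramer's rule, the unique solution is meromorphic in these variables.

On the stated subgroup, $\theta$ and $\vartheta$ are Jacobi forms of weight $0$ with multipliers of finite order. The numbers of their factors in (R) are $2h\kappa$ and $\iota\kappa$. Moreover $I_k(m_i)-I_{k-\kappa\mathbf e_i}(m_i')$ equals the index (2.6). So the transformation in the theorem preserves (R) for $\omega=0$, with a suitable $\chi_i$.

Since $J$ is integral on $\Gamma$, the transformation permutes the translations by $\Gamma\otimes\Lambda$, up to factors independent of $k_i$. Hence it preserves (S$_i$) at a gauge node.

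At an empty node, $(-c)^kZ_k(x)$ is the value of $T^{kJ}_{\varpi\gamma}Z_k$, with $\gamma=(1,-1,0,\dots)$, at the masses $(x+\epsilon,x-\epsilon,\dots)$. There $b-nx^2$ for $\mathrm{Sp}(1)$ equals $b$ for the empty node. The subgroup fixes $\varpi$ modulo $\Lambda$. So (S$_i$) is again preserved, with a suitable root of unity $\chi_i$.

The modular law now follows from uniqueness. ∎

## 7. The proof of Theorem 5.3

### 7.1. Reduction to one node

Fix one node and an admissible coset of fluxes $(\lambda,f)$. Put
$$y=Q_F(\mu,f)+\big(Q_F(f)+\tfrac h3-\tfrac\iota{24}\big)(\epsilon_1+\epsilon_2)+l_1\epsilon_1+l_2\epsilon_2,\qquad l=l_1+l_2+Q_F(f)-\tfrac\iota8.$$
Let $\Theta$ satisfy (5.2) with this $y$.

**Proposition 7.1.** *Form (5.3) with arbitrary $Z^{(t)}\in\mathcal S_{l_t}^{(t)}(\mu+\epsilon_tf)$ in place of $E^{(t)}$. Then $(B_k)$ is a solution of level $l$.*

At a gauge node $k$ and $l$ may be fractional. This is harmless, since Definition 2.2 involves only $nk-l$.

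The proposition implies the theorem. In (5.3), fix $\lambda_j,k_j',k_j''$ for all $j\ne i$. The remaining sum has the form of the proposition, up to a factor independent of the data at $i$, with
$$y=y_i+\sum_{j\sim i}z_j,\qquad l=\delta_i+\sum_{j\sim i}k_j.$$
So $B$ satisfies each (S$_i$) with the level shifted by $\delta_i$. A minimal $k$ with $B_k\ne0$ must therefore satisfy $(Ck)_i\le\delta_i$ for all $i$. Together with (Q0) this gives part 2.

For part 1, use the identity
$$\big(Q_F(f)-\iota/8\big)Q(m)=\tfrac18\sum_w\big(w(f)^2-\tfrac14\big)w(m)^2.$$
It shows that all weights equal $\pm\frac12$ on the flux with $\lambda=0$. Since $L(0)=L(1)=0$, we get $B_0=\Theta(0)$. Uniqueness finishes the proof.

### 7.2. Gauge nodes: untranslated hyperplanes

By Theorem 3.1 and continuity we may take $\mu$ general. In this subsection $\Theta$ may be any entire function.

Fix a root $\alpha$, put $d=d_\alpha$, and take a general $m_*\in\ker\alpha$. For a $W$-invariant sequence $Z$ and $r,s\in\mathbb Z$, put
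$$Y_j(r,s;a)=P\big(m_*+\tfrac a2\alpha^\vee;\tfrac r2\alpha^\vee,\tfrac s2\alpha^\vee\big)\,Z_{j+drs/2}\big(m_*+\tfrac12(a+r\epsilon_1+s\epsilon_2)\alpha^\vee\big).$$
Then $Y_j(-r,-s;-a)=Y_j(r,s;a)$. By Lemma 2.3, $Z$ has the required poles and residues along $\alpha\in\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$ exactly when each $Y_j(r,s;a)$ is holomorphic at $a=0$, with value depending only on $|r|$ and $|s|$.

We verify this for $B$. Write $\lambda=\lambda_*+\frac12(p-r-s)\alpha^\vee$ with $\alpha(\lambda_*)=0$. The two solutions are then evaluated at the points with base $m_*+\epsilon_t\lambda_*$ and integers $(p,s)$ and $(r,p)$. Put $k'=j_1+dps/2$ and $k''=j_2+drp/2$.

Fix $\lambda_*,j_1,j_2,|r|,|p|,|s|$, and let only the signs of $r,p,s$ vary. Direct substitution shows that $k-drs/2$ is independent of the signs, and that
$$z=z_0+\tfrac d2(p-r-s)a,$$
with $z_0$ independent of the signs.

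We claim that the corresponding term of $P\cdot B_k$ has the form
$$K_1(r;a)\,K_0(p;a)\,K_2(s;a)\,Y^{(1)}_{j_1}(p,s;a)\,Y^{(2)}_{j_2}(r,p;a)\,\Theta(z).\tag{7.1}$$
A root $\gamma$ contributes to $A_\phi$ the character $[\gamma(m_*+\frac a2\alpha^\vee)]\,V(x_1,x_0,x_2)$, where
$$V=[x_1\epsilon_1+x_2\epsilon_2]\,L(x_0-x_1-x_2),\qquad(x_1,x_0,x_2)=\tfrac12\gamma(\alpha^\vee)(r,p,s)+(0,\gamma(\lambda_*,f),0).$$
The same holds for weights, with all three $x_t$ lowered by $\frac12$.

By its origin, $V$ is a sum of three fractions, each involving two of the $x_t$. Removing the characters of the three products $P$ leaves
$$V(x_1,\bar x_0,\bar x_2)+V(\bar x_1,x_0,\bar x_2)+V(\bar x_1,\bar x_0,x_2)-2V(\bar x_1,\bar x_0,\bar x_2).$$
A bar means that the multiple of $r$, $p$ or $s$ is replaced by its fractional part, which does not depend on the sign. This proves the claim.

Each $K_t$ is invariant under changing the signs of both its arguments. By (5.1) applied to $\gamma=\pm\alpha$, the functions $K_1$ and $K_2$ are regular at $a=0$. The function $K_0$ is regular there if $p=0$, and has a simple pole otherwise.

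If $p=0$, then (7.1) is regular, with value independent of the signs.

Let $p\ne0$, and let $\sigma_r,\sigma_p,\sigma_s$ be the signs. Each of $K_1$, $\sigma_paK_0$, $K_2$, $Y^{(1)}$, $Y^{(2)}$ and $\Theta(z)$ has a constant term independent of the signs. Each has a coefficient of $a$ that is linear in the signs, because an odd function of at most two signs is linear. So (7.1) equals
$$\sigma_p\big(c_0/a+c_r\sigma_r+c_p\sigma_p+c_s\sigma_s\big)+O(a).$$
Its sum over $\sigma_p$ is $2c_p+O(a)$. This is regular, with value independent of $\sigma_r$ and $\sigma_s$, as required.

### 7.3. Gauge nodes: translations

Let $e_1=\epsilon_1(\epsilon_2-\epsilon_1)$ and $e_2=\epsilon_2(\epsilon_1-\epsilon_2)$. Then
$$\sum_t\frac1{e_t}=\frac1{\epsilon_1\epsilon_2},\qquad\sum_t\frac{\epsilon_t}{e_t}=0,\qquad\sum_t\frac{\epsilon_t^2}{e_t}=-1.$$
We also have
$$Q(m+\epsilon_1\lambda)-k'e_1=Q(m)-k\epsilon_1\epsilon_2+\epsilon_1z,$$
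and likewise for $t=2$. Inserting these into (2.4), we find that $A_\phi Z^{(1)}_{k'}Z^{(2)}_{k''}$ has index
$$kJ+lQ-nz^2/2+zy,$$
up to constants and a function of $\mu$ common to all terms.

Translate by $\omega g'$, where $\omega=u\tau+v$ and $g'\in Q^\vee$ or $g'=g$. The $\theta$-factors of $A_\phi$ produce the sign $(-1)^{h(\lambda,g')(u+v)}$, and $z$ moves by $\omega(\lambda,g')$.

If $g'\in Q^\vee$, then (5.2) cancels this sign and the index $-nz^2/2+zy$. So $B_k$ is elliptic of index $(l-nk)Q$. For non-symplectic nodes this completes the proof.

Let $g'=g$. Write $(\lambda,g)=j_0+j$, with $j_0$ fixed and $j\in\mathbb Z$. Use (5.2) to remove the shift of $z$ by $j\omega$. The only dependence on $j$ that remains is the factor $e(juvJ(\phi,g))$, which is $1$ by admissibility.

So the translate of $B$ is again a sum (5.3), formed from the translated solutions and another entire function $\Theta$. By §7.2, condition (R) holds on all translated hyperplanes.

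### 7.4. Empty nodes

Apply the result for $\mathrm{Sp}(1)$ with masses $\hat\mu$ and $\lambda\in\lambda_*+\mathbb Z$.

- For the E-string take the flavour flux $(\lambda_*-\frac12,\lambda_*+\frac12,f)$, with $\lambda_*=\frac12$ if $f\in\mathbb Z^8$ and $\lambda_*=0$ otherwise.
- For the M-string take $\lambda_*=0$ and the flavour flux $(-\frac12,\frac12,f,-f)$.

These fluxes are admissible. The shifted masses are those of §4 for the parameters $(t)$, with $x+\epsilon_t\lambda_*$ and $\mu+\epsilon_tf$ in place of $x$ and $\mu$.

Evaluate at $a=x$. The numerator of $A_\phi$ contains $\vartheta([\varpi]L(\lambda-\lambda_*))$ and $\vartheta([\varpi]L(\lambda_*-\lambda))$. By (5.1), only $\lambda=\lambda_*$ survives. For this value $A_\phi$ is independent of $k',k''$, and it is nonzero for general $x$ and $\mu$.

Substitution shows that $nk-l$ for $\mathrm{Sp}(1)$ equals $nk-l$ for the empty node. It also shows that $y-nz$ for $\mathrm{Sp}(1)$ equals $y-nz-\varpi$ for the empty node. Thus multiplication by $e(z/2)$, with $z=k'\epsilon_1+k''\epsilon_2$, identifies the two spaces (5.2). Finally,
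$$c^{k'+k''}=(c^{(1)})^{k'}(c^{(2)})^{k''}\,e(z/2).$$
So the evaluated sum is a nonzero multiple of the sum for the empty node, which therefore lies in $\mathcal S_l(\mu)$. This proves Proposition 7.1. ∎

## Appendix A. Proof of Lemma 3.2

Let $\Delta_0$ be the set of roots with $\beta(m^0)\in\Lambda+\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$. It is a subsystem of rank two. Write $m^0=\Omega+\lambda_1\epsilon_1+\lambda_2\epsilon_2$, with $\lambda_1,\lambda_2$ as in §2.4 and $\beta(\Omega)\in\Lambda$ for $\beta\in\Delta_0$.

Put $Z_j^\Omega=T_\Omega^{jJ+lQ}Z_j$. This function is $W_0$-invariant, by (2.2) and the integrality of $l-nj$.

**Step 1: the local form of (R).** We choose $\omega_\gamma\equiv\gamma(\Omega)$ modulo $\Lambda$ for every root and every weight in $R^+$, constant on $W_0$-orbits. Let $\rho^\Omega$ and $P^\Omega$ be obtained from $\rho$ and $P$ by applying $T^{x^2/2}_{\omega_\gamma}$ to each theta function coming from $\gamma$. For $\gamma\in\Delta_0$ we take $\omega_\gamma=0$. Lemma 2.3 holds for these functions with the same proof.

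We claim that for $\beta\in\Delta_0$ the $Z_j^\Omega$ satisfy (R) with $\omega=0$ and with $\rho$ replaced by $e(rsB(\beta^\vee))\rho^\Omega$, for some $W_0$-invariant quadratic form $B$.

Suppose $\Delta_0$ has type $B_2$ or $G_2$. Then $\Gamma\to\operatorname{Hom}(\mathbb Z\Delta_0,\mathbb Z)$ is onto. For $F_4$, $G_2$ and $\mathrm{Sp}(N)$ this holds because $\Gamma$ projects onto the coweight lattice. For $B_N$ with $N\ge3$ it holds because $D_N$ projects onto $\mathbb Z^2$. After a period translation we may thus assume $\beta(\Omega)=0$ on $\Delta_0$. The claim then follows from (2.6), with $\omega_\gamma=\gamma(\Omega)$ and $B=0$.

Suppose $\Delta_0$ has type $A_1\times A_1$ or $A_2$. Take the $\omega_\gamma$ in a fixed fundamental domain containing $0$. For $\beta\in\Delta_0$ write $\Omega=\Omega_1+\Omega_2$, with $\Omega_1\in\Gamma\otimes\Lambda$ and $\beta(\Omega_2)=0$. By (2.2), the residue factor is
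$$e(-\kappa J(\xi_2',\xi_1))\,T_{\Omega_2}^{\kappa J}\rho.$$

By (2.6), $T_{\Omega_2}^{\kappa J}$ acts on $\rho$ factor by factor. Replacing $\gamma(\Omega_2)$ by $\omega_\gamma$ changes each factor by a constant. The number of factors from $\gamma$ is proportional to $rs$ by (2.5). So the residue factor is $c_\beta^{rs}\rho^\Omega$ for a nonzero constant $c_\beta$.

For $\gamma\in\Delta_0$ we may compute $c_{s_\gamma\beta}$ from the decomposition
$$\Omega=\big(s_\gamma\Omega_1+\gamma(\Omega)\gamma^\vee\big)+s_\gamma\Omega_2.$$
This permutes the constants of the factors and changes $J(\xi_2',\xi_1)$ by an integer. Hence $c_\beta$ is constant on each component of $\Delta_0$, and $B$ exists.

**Step 2: interpolation.** For $\nu\in W_0\lambda_2$ put $k_\nu=k+(\lambda_1,\nu-\lambda_2)$. When $k_\nu<k$, put
$$f_\nu(x)=e(-B(\lambda_1,\nu))\,P^\Omega(x;\lambda_1,\nu)\,Z^\Omega_{k_\nu}(x+\lambda_1\epsilon_1+\nu\epsilon_2).$$

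All factors of $P^\Omega$ other than those in Lemma 2.3(2) are units at $x=0$. For roots this follows from the definition of $\Delta_0$. For weights it holds because $m^0$ and $\mu$ are general and no weight lies in the span of $\Delta_0$. So $f_\nu$ is holomorphic near $0$.

Whenever both sides are defined, we have
$$f_\nu\equiv f_{s_\beta\nu}\pmod\beta.\tag{A.1}$$
If $\beta(\lambda_1)\beta(\nu)\ne0$, this is (R), by Step 1 and Lemma 2.3(3). If $\beta(\lambda_1)=0$, it follows from $W_0$-invariance. For the same reason, it suffices to find a holomorphic $f_{\lambda_2}$ that satisfies (A.1) with the functions already defined.

Order the orbit by $(\lambda,\nu)$, where $\lambda$ is a small general perturbation of $\lambda_1$. The $\nu$ with $k_\nu<k$ form an initial segment. The equivariant Schubert classes of the corresponding flag variety [KK] give polynomials $\pi_\nu(\nu')$ with three properties:

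- they satisfy (A.1) as functions of $\nu'$;
- they vanish for $\nu'<\nu$;
- $\pi_\nu(\nu)$ is the product of the $\beta\in\Delta_0$ with $\beta(\lambda)>0$ and $\beta(\nu)>0$.

The first nonzero member $f_\nu$ of a family satisfying (A.1) is divisible by $\pi_\nu(\nu)$. By successive subtraction we can write $f=\sum g_\nu\pi_\nu$ on the initial segment, with holomorphic $g_\nu$. Put $f_{\lambda_2}=\sum g_\nu\pi_\nu(\lambda_2)$. ∎
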